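\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\rd}{\mathbb R^d_\theta}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{B^s_{p,q}}
\newcommand{\inloc}{\in_{\mathrm{loc}}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Sharp superposition theorems]{Sharp superposition theorems on quantum Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p,q\le\infty$ and $s>1+1/p$. We prove that the Moser estimate
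$\|F(u)\|_{\B}\le C(\|u\|_\infty)\|u\|_{\B}$ holds on a quantum Euclidean space $\rd$ if and only if $F(0)=0$ and $F$ belongs locally to $B^s_{p,\min(p,q)}(\R)$. If in addition $s>d/p$, then every $F$ which vanishes at $0$ and belongs locally to $\B(\R)$ acts boundedly on $\B(\rd)$, and this condition is necessary whenever $\theta$ is singular. These results replace the hypothesis $F\in C^{[s]+1}$ of Chen and Hong by optimal ones. For $\theta=0$ they extend to all dimensions the characterization of Bourdaud, Moussai and Sickel on the real line. The proof rests on a level-crossing estimate and a coarea inequality for operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum Euclidean space $\rd$ is the deformation of $\R^d$ whose coordinates satisfy $[x_j,x_k]=\ri\theta_{jk}$, for a real antisymmetric matrix $\theta$. A function $F:\R\to\R$ acts on its self-adjoint elements by functional calculus. This gives the superposition operator $T_F:u\mapsto F(u)$, with symbol $F$. We ask how smooth $F$ must be for $T_F$ to preserve Besov regularity.

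\subsection{Background}

\subsubsection{Classical superposition operators}
For $0<s<1$, the symbols acting on $\B(\R^d)\cap L_\infty$ are the locally Lipschitz functions vanishing at $0$ \cite{B93}. For larger $s$, Runst \cite{R86} showed that H\"older regularity of any order $r>s$ suffices. This is far from necessary. Bourdaud and Meyer \cite{BM} proved that $|t|$ acts when $s<1+1/p$, and the same is true of Lipschitz functions in $B^{1+1/p}_{p,\infty}(\R)$, see \cite{K00,M18}.

For $s>1+1/p$ the conjectured condition is that $F$ belongs locally to $\B(\R)$, see the survey \cite{BS}. On the real line this was proved for $1<p<\infty$ by Bourdaud, Moussai and Sickel \cite{BMS06,M12,BMS14}. When $p=q$ one passes to $\R^d$ by a Fubini argument, see \cite{BMS10}. For $d\ge2$, $p<\infty$ and $p\ne q$, the sufficient conditions known to us ask for more regularity, see for instance \cite{B06}.

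\subsubsection{Quantum superposition operators}
McDonald \cite{Mc} estimated $T_F$ on $\B(\rd)$ for smooth $F$, in order to solve nonlinear equations on $\rd$. Chen and Hong \cite{CH} treated symbols of finite smoothness. Their main theorem \cite[Theorem 1.3]{CH} gives boundedness of $T_F$ for $s>d/p$ and $F\in C^{[s]+1}$, with a stronger hypothesis when $p=1,\infty$. For $s\ge1$, their estimate with a constant depending on $u$ only through $\|u\|_\infty$ requires a Wiener class of order $[s]+1$ \cite[Theorem 1.4]{CH}. They point out the gap between these two hypotheses, and the gap between both and Runst's condition. They also note that no necessity result was available in the noncommutative case.

\subsection{Main results}
Throughout, the symbol $F$ is real and continuous, and $F(0)=0$. We write $F\inloc X$ if $\chi F\in X$ for all $\chi\in C_c^\infty(\R)$. We call $T_F$ \emph{tame} on $\B(\rd)$ if for each $M>0$ there is $C_M$ such that
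\[
\|F(u)\|_{\B}\le C_M\|u\|_{\B}\qquad\text{for all }u=u^*\in\B(\rd)\text{ with }\|u\|_\infty\le M .
\]
Our first result characterizes tameness, for every $d$ and every $\theta$.

\begin{theorem}\label{A}
Let $1\le p,q\le\infty$ and $s>1+\frac1p$. Then $T_F$ is tame on $\B(\rd)$ if and only if $F\inloc B^s_{p,\min(p,q)}(\R)$. Moreover, for self-adjoint $u\in\B(\rd)\cap L_\infty(\rd)$,
\begin{equation}\label{Aest}
\|F(u)\|_{\B}\lesssim_{d,s,p,q}\|F\|_{B^s_{p,\min(p,q)}(\R)}\,(1+\|u\|_\infty)^{s-1-\frac1p}\,\|u\|_{\B}.
\end{equation}
\end{theorem}

In such estimates $F$ may be multiplied by a cutoff equal to $1$ on the spectrum of $u$. We call $T_F$ \emph{bounded} on a space if it maps bounded sets of self-adjoint elements to bounded sets. For this weaker property the relevant dimension is $d_0:=\dim\ker\theta$.

\begin{theorem}\label{Bthm}
Let $1\le p,q\le\infty$ and $s>1+\frac1p$.
\begin{enumerate}
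\item[\rm(i)] If $s>\frac{d_0}p$, in particular if $s>\frac dp$, then for self-adjoint $u\in\B(\rd)$,
\begin{equation}\label{Best}
\|F(u)\|_{\B}\lesssim_{\theta,s,p,q}\|F\|_{\B(\R)}\,(1+\|u\|_{\B})^{s-1-\frac1p}\,\|u\|_{\B}.
\end{equation}
\item[\rm(ii)] Let $d_0\ge1$. If $q\le p$ or $s>\frac{d_0}p$, then $T_F$ is bounded on $\B(\rd)\cap L_\infty(\rd)$ if and only if $F\inloc\B(\R)$. If $q>p$ and $s<\frac{d_0}p$, it is bounded if and only if $F\inloc B^s_{p,p}(\R)$.
\end{enumerate}
\end{theorem}

For $\theta=0$, this identifies the symbols acting boundedly on $\B(\R^d)\cap L_\infty$ for all $s>1+1/p$, except when $s=d/p$ and $q>p$. The last result covers the lower orders.

\begin{theorem}\label{C}
Let $1\le p,q\le\infty$ and $s>0$.
\begin{enumerate}
\item[\rm(i)] If $1<p<\infty$ and $s<1+\frac1p$, then for self-adjoint $u\in\B(\rd)\cap L_\infty(\rd)$,
\[
\|F(u)\|_{\B}\lesssim_{d,s,p,q}\big(\|F\|_{\Lip}+\|F\|_{B^{1+1/p}_{p,\infty}(\R)}\big)\|u\|_{\B}.
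\]
In the same range, $\|\,|u|\,\|_{\B}\lesssim\|u\|_{\B}$ for all self-adjoint $u\in\B(\rd)$.
\item[\rm(ii)] If $F\inloc B^r_{\infty,1}(\R)$ for some $r>1$ with $r\ge s$, then $T_F$ is tame on $\B(\rd)$.
\item[\rm(iii)] If $T_F$ is tame on $\B(\rd)$, then $F$ is locally Lipschitz and $F\inloc B^s_{p,\min(p,q)}(\R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{C}(ii) applies to every $F\in C^r$ with $r>\max(s,1)$, for all $p$. It thus closes both gaps in \cite{CH}. Part (iii) and \cite[Theorem 1.1]{CH} show that for $0<s<1<p<\infty$ the tame symbols are exactly the locally Lipschitz ones. Theorem \ref{A} admits symbols that are not H\"older of order $s$. For example, if $p<\infty$, $s>1+1/p$ and $a>0$ is not an even integer, then $|t|^a$ is tame exactly when $s<a+1/p$.
\end{remark}

\begin{remark}
We do not characterize tameness for $1\le s\le1+1/p$, nor for $s<1$ and $p=1,\infty$. We do not characterize boundedness when $s=d_0/p$ and $q>p$, nor when $\theta$ is invertible. The last case is of a different nature. If $p<\infty$, then $u$ is a compact operator, so $F(u)\in\B(\rd)$ for every $F$ that vanishes near $0$.
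\end{remark}

The difficulty is to bound an operator by $L_p$ norms of its symbol, since operator integrals see only supremum norms. For functions, one changes variables $y=u(x)$ and controls the crossings of each level by the $p$-variation of $u'$, as in \cite{BLS,BMS06}. We find operator substitutes for both steps. Section \ref{s3} counts crossings by comparing the positivity of a L\"owner matrix with its approximate rank. The use of rational functions there is in the spirit of the theorems of Kronecker and Peller on Hankel operators. Section \ref{s4} converts this count into a coarea inequality, by means of the Birman--Schwinger operator and the Dyn'kin--Helffer--Sj\"ostrand formula. The inequality concerns the higher operator differences that Aleksandrov and Peller \cite{AP} estimated for H\"older--Zygmund symbols. Sections \ref{s5} and \ref{s6} prove sufficiency and necessity.

\medskip
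\noindent\textbf{Notations.} We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the fixed parameters, and $A\sim B$ if also $B\lesssim A$. We put $\langle t\rangle=(1+t^2)^{1/2}$, and $\chi_I$ is the indicator function of $I$.

\section{Preliminaries}\label{s2}

\subsection{Quantum Euclidean spaces}
We refer to \cite{CH,MSX} for the following facts. The von Neumann algebra $\cM=L_\infty(\rd)$ is generated by the Weyl unitaries $\lambda_\theta(\xi)$, $\xi\in\R^d$, and has a normal semifinite faithful trace $\tau$. The translations $T_h\lambda_\theta(\xi)=e^{\ri\langle h,\xi\rangle}\lambda_\theta(\xi)$ are trace-preserving automorphisms. In particular $T_hF(u)=F(T_hu)$. Conjugation by $\lambda_\theta(\xi)$ is a translation.

Write $\R^d=\ker\theta\oplus(\ker\theta)^\perp$ and $d=d_0+2d_1$. The Stone--von Neumann theorem gives
\begin{equation}\label{SvN}
\cM\cong L_\infty(\R^{d_0})\,\bar\otimes\,\mathcal B(L_2(\R^{d_1})),\qquad \tau=c_\theta\textstyle\int\otimes\operatorname{Tr}.
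\end{equation}
Here $T_{(h',h'')}$ translates the first factor by $h'$. It conjugates the second by $e^{\ri\ell(h'')}$, where $\ell$ is a linear map into the real span of the position and momentum operators.

In a semifinite algebra put $\cN(x,\lambda)=\tau(\chi_{(\lambda,\infty)}(|x|))$. We use freely the following properties \cite{FK}:
\begin{gather*}
\cN(x+y,\lambda+\lambda')\le\cN(x,\lambda)+\cN(y,\lambda'),\qquad \cN(axb,\|a\|_\infty\|b\|_\infty\lambda)\le\cN(x,\lambda),\\
\|x\|_p^p=p\int_0^\infty\lambda^{p-1}\cN(x,\lambda)\,d\lambda .
\end{gather*}

\subsection{Quantum Besov spaces}
Fix a smooth real radial function $\phi$ with $\phi(\xi)=1$ for $|\xi|\le1$ and $\phi(\xi)=0$ for $|\xi|\ge2$. Let $S_jx=\int\check\phi(h)T_{-2^{-j}h}x\,dh$ for $j\ge0$, let $S_j=0$ for $j<0$, and put $\triangle_j=S_j-S_{j-1}$. The Besov norm is
\[
\|x\|_{\B}=\big\|(2^{js}\|\triangle_jx\|_p)_{j\ge0}\big\|_{\ell_q}.
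\]
We write $u_j=\triangle_ju$. Likewise $F=\sum_{k\ge0}F_k$ is the Littlewood--Paley decomposition of $F$ on $\R$. We have the Bernstein inequalities
\begin{equation}\label{Bern}
\|\partial_i^au_j\|_p\lesssim2^{ja}\|u_j\|_p,\qquad \|u_j\|_\infty\lesssim_\theta2^{jd_0/p}\|u_j\|_p .
\end{equation}
The second holds because, by \eqref{SvN}, $u_j$ is a band-limited function on $\R^{d_0}$ with values in a Schatten class. For an integer $m>s>0$ and any orthonormal basis $(e_i)$,
\begin{equation}\label{diff}
\|x\|_{\B}\sim\|x\|_p+\sum_{i=1}^d\big\|(2^{ns}\|\Delta^m_{2^{-n}e_i}x\|_p)_{n\ge1}\big\|_{\ell_q},\qquad\Delta_h=T_h-1;
\end{equation}
compare \cite[Section 3]{CH}. Indeed, $\|\Delta^m_{2^{-n}e_i}\triangle_jx\|_p\lesssim\min(1,2^{(j-n)m})\|\triangle_jx\|_p$. Conversely, the functions $e^{\ri\xi_i}-1$ have no common zero in $\frac12\le|\xi|\le2$. Hence $\phi(\xi)-\phi(2\xi)=\sum_i\psi_i(\xi)(e^{\ri\xi_i}-1)^m$ with $\psi_i\in C_c^\infty$, which gives $\|\triangle_nx\|_p\lesssim\sum_i\|\Delta^m_{2^{-n}e_i}x\|_p$.

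\subsection{Multiple operator integrals}
We need two known estimates. Let $G$ be bounded with $\operatorname{supp}\hat G\subset[-2\sigma,2\sigma]$. Then $G$ is entire, so $A\mapsto G(A)$ is smooth on $\cM$. By Peller \cite[Section 5]{Pe} and scaling, the $\ell$th divided difference of $G$ has integral projective tensor norm $\lesssim_\ell\sigma^\ell\|G\|_\infty$. The Fr\'echet derivative $D^\ell G(A)$ is the associated symmetrized operator integral \cite{Pe,ACDS}. Thus H\"older's inequality gives, for $A=A^*$ and $\frac1p=\sum\frac1{p_i}\le1$,
\begin{equation}\label{moi}
\|D^\ell G(A)[X_1,\dots,X_\ell]\|_p\lesssim_\ell\sigma^\ell\|G\|_\infty\prod_{i=1}^\ell\|X_i\|_{p_i}.
\end{equation}
In particular $\|G(A)-G(A')\|_p\lesssim\sigma\|G\|_\infty\|A-A'\|_p$ for self-adjoint $A,A'$. Second, Potapov and Sukochev \cite{PS} proved that for self-adjoint $A,A'$,
\begin{equation}\label{PS}
\|F(A)-F(A')\|_p\lesssim_p\|F\|_{\Lip}\|A-A'\|_p,\qquad1<p<\infty.
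\end{equation}

\section{Quantum crossing estimate}\label{s3}

Fix a unit vector $e\in\R^d$. Write $x(t)=T_{te}x$, and let $x'$ be the derivative of $x(t)$ at $t=0$. The following theorem bounds the size of the ``set'' where $v$ lies in an interval $I$ and moves with speed greater than $\lambda$. Its point is the factor $|I|$.

\begin{theorem}\label{cross}
There are absolute constants $c_0,C>0$ with the following property. Let $u=u^*\in\cM$ and $v=S_nu$. Let $\lambda,\rho_0,\dots,\rho_n>0$ satisfy $\sum_j2^j\rho_j\le c_0\lambda$. Then for every interval $I$ with $0<|I|<\infty$, the projection $P=\chi_I(v)$ satisfies
\[
\cN(Pv'P,\lambda)\le C\,\frac{|I|}{\lambda}\sum_{j=0}^n2^j\sum_{l\ge1}\cN(u_j,l\rho_j).
\]
\end{theorem}

We first expand a scalar kernel. Put $\psi^{[1]}(t,t')=\frac{\psi(t)-\psi(t')}{t-t'}$, with the value $\psi'(t)$ on the diagonal.

\begin{lemma}\label{kernel}
If $\psi$ is a Schwartz function, then $\psi^{[1]}(t,t')=\sum_{l\ge1}\alpha_lf_l(t)g_l(t')$, where $\sum_ll|\alpha_l|<\infty$ and $|f_l(t)|=|g_l(t)|=\langle t\rangle^{-1}$.
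\end{lemma}

\begin{proof}
As a function of $\zeta=(t-\ri)/(t+\ri)$, $\psi$ is smooth on the circle. So $\psi=\sum_{k\in\Z}b_k\zeta^k$ with rapidly decreasing $b_k$. We have
\[
\frac{\zeta-\zeta'}{t-t'}=\frac{2\ri}{(t+\ri)(t'+\ri)},
\]
and $(\zeta^k-\zeta'^k)/(\zeta-\zeta')$ is a sum of $|k|$ monomials $\pm\zeta^a\zeta'^b$. List the resulting terms in order of increasing $|k|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
By semifiniteness and the symmetry $u\to-u$, it suffices to bound $\tau(Q)$ for a projection $Q\le\chi_{(\lambda,\infty)}(Pv'P)$ of finite trace. Let $y$ be the centre of $I$. Since $Q\le P$,
\[
Qv'Q\ge\lambda Q,\qquad\|(v-y)Q\|_\infty\le|I|/2 .
\]
Put $\mu=2\pi|I|/\lambda$ and $t_b=b\mu$ for $1\le b\le N$. We work in $M_N\otimes\cM$ with the trace $\tau_N=\operatorname{Tr}\otimes\tau$, and will let $N\to\infty$. Set
\[
E=\operatorname{diag}(Q(t_b)),\qquad L=\big(v^{[1]}(t_b,t_c)\big)_{b,c},
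\]
where $v^{[1]}$ is the divided difference of $t\mapsto v(t)$.

\textbf{Step 1: positivity.} Let $V=\operatorname{diag}(v(t_b)-y)$. Let $H$ be the scalar matrix with entries $1/(b-c)$ and zero diagonal, so $\|H\|\le\pi$ by Hilbert's inequality. We have $L=\operatorname{diag}(v'(t_b))+\mu^{-1}(VH-HV)$ and $\|VE\|_\infty\le|I|/2$. Hence
\begin{equation}\label{pos}
ELE\ge(\lambda-\pi|I|/\mu)E=\tfrac\lambda2E .
\end{equation}

\textbf{Step 2: approximation by small rank.} Choose $\hat\psi\in C_c^\infty(-\pi,\pi)$ equal to $1$ near $[-2,2]$. The bounded function $u_j(t)$ has spectrum in $[-2^{j+1},2^{j+1}]$. The sampling formula gives $u_j(t)=\sum_{a\in\Z}\psi(2^jt-a)u_j(2^{-j}a)$. By Lemma \ref{kernel},
\[
L=\sum_{j=0}^n\sum_{a\in\Z}\sum_{l\ge1}2^j\alpha_l\,\Pi_{j,a,l}\otimes u_j(2^{-j}a),\qquad
\Pi_{j,a,l}=\big(f_l(2^jt_b-a)g_l(2^jt_c-a)\big)_{b,c}.
\]
The series converges absolutely, and each $\Pi_{j,a,l}$ has rank one. For $x\in\cM$, the matrix $E(\Pi_{j,a,l}\otimes x)E$ is the product of the column $(f_l(2^jt_b-a)Q(t_b))_b$, of $x$, and of the row $(g_l(2^jt_c-a)Q(t_c))_c$. By the Cauchy--Schwarz inequality,
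\begin{equation}\label{CS}
\|E(\Pi_{j,a,l}\otimes x)E\|_1\le\|x\|_\infty\,\tau(Q)\sum_{b=1}^N\langle2^jt_b-a\rangle^{-2}.
\end{equation}
Let $u_{j,l}=u_j\chi_{(l\rho_j,\infty)}(|u_j|)$, which vanishes for large $l$, and define
\[
L_1=\sum_{j=0}^n\ \sum_{|a|\le2^{j+1}N\mu}\ \sum_{l\ge1}2^j\alpha_l\,\Pi_{j,a,l}\otimes u_{j,l}(2^{-j}a).
\]
The right support of $L_1$ has trace at most
\[
r_N=\sum_{j=0}^n(2^{j+2}N\mu+1)\sum_{l\ge1}\cN(u_j,l\rho_j).
\]
Apply \eqref{CS} to the terms of $L-L_1$. Since $\|u_j-u_{j,l}\|_\infty\le l\rho_j$, those with $|a|\le2^{j+1}N\mu$ contribute at most $CN\tau(Q)\sum_j2^j\rho_j$. For the others $|2^jt_b-a|\ge|a|/2$, so they contribute $o(N)$. If $c_0$ is small enough, we get
\begin{equation}\label{small}
\|E(L-L_1)E\|_1\le\tfrac\lambda4N\tau(Q)+o(N).
\end{equation}

\textbf{Step 3: comparison.} Let $E_0$ be the meet of $E$ and the kernel projection of $L_1$. Then $\tau_N(E_0)\ge N\tau(Q)-r_N$. By \eqref{pos} and \eqref{small},
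\[
\tfrac\lambda2\big(N\tau(Q)-r_N\big)\le\tau_N(E_0LE_0)=\tau_N\big(E_0(L-L_1)E_0\big)\le\tfrac\lambda4N\tau(Q)+o(N).
\]
Thus $\tau(Q)\le2\lim_Nr_N/N$, which is the required bound.
\end{proof}

\section{Quantum coarea inequality}\label{s4}

For self-adjoint $A,K\in\cM$ and an integer $m\ge1$, define
\[
\nabla^m_KF(A)=\sum_{l=0}^m(-1)^{m-l}\binom mlF(A+lK).
\]

\begin{theorem}\label{coarea}
Let $1\le p<\infty$ and $\alpha>2$. Suppose that $\nu:(0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{reg}
\Lambda^{-(m-1)}\nu(\lambda)\lesssim\nu(\Lambda\lambda)\lesssim\Lambda^{-\alpha}\nu(\lambda),\qquad\lambda>0,\ \Lambda\ge1,
\end{equation}
and that for all $\lambda>0$ and all intervals $I$ with $0<|I|<\infty$,
\begin{equation}\label{dens}
\cN\big(\chi_I(A)K\chi_I(A),\lambda\big)\le|I|\,\nu(\lambda).
\end{equation}
If $\sum_k\|F_k\|_\infty<\infty$, then
\[
\|\nabla_K^mF(A)\|_p^p\lesssim\sum_{k\ge0}\nu(2^{-k})\|F_k\|_{L_p(\R)}^p .
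\]
The constant depends only on $p,m,\alpha$ and the constants in \eqref{reg}.
\end{theorem}

We begin with a single bump and $p=1$.

\begin{lemma}\label{bump}
Assume \eqref{reg} and \eqref{dens}. Let $G$ be smooth and supported in an interval of length $2\delta$, with $\|G^{(l)}\|_\infty\le\delta^{-l}$ for $0\le l\le m$. Then $\|\nabla^m_KG(A)\|_1\lesssim\delta\nu(\delta)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $z=x\pm\ri y$ with $y>0$, and put $W=|A-z|^{-1/2}$ and $Z=WKW$. We claim that
\begin{equation}\label{BSch}
\cN(Z,t)\lesssim y\,\nu(ty),\qquad t>0 .
\end{equation}
For $i\ge0$ let $Q_i=\chi_{[x-2^iy,x+2^iy]}(A)$, $P_i=Q_i-Q_{i-1}$ and $K_i=Q_iKQ_i$, with $Q_{-1}=0$. Telescoping gives the finite sum
\[
Z=\sum_{i\ge0}W(P_iK_i+Q_{i-1}K_iP_i)W,\qquad\text{where}\quad\|WP_i\|_\infty\|W\|_\infty\lesssim2^{-i/2}y^{-1}.
\]
Choose $\varrho\in(\frac1\alpha,\frac12)$. Assign to each of the two terms of index $i$ the threshold $c2^{(\varrho-1/2)i}t$, with $c$ so small that the thresholds sum to at most $t$. Then \eqref{dens} and \eqref{reg} yield
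\[
\cN(Z,t)\le2\sum_i\cN(K_i,c'2^{\varrho i}ty)\lesssim\sum_i2^{i(1-\varrho\alpha)}y\,\nu(ty),
\]
which proves \eqref{BSch}.

\textbf{Step 2.} For $r_z(t)=(t-z)^{-1}$ we show that
\begin{equation}\label{res}
\|\nabla^m_Kr_z(A)\|_1\lesssim\nu(y).
\end{equation}
Let $Z_0=Z\chi_{[0,1/(2m)]}(|Z|)$ and $\tilde K=W^{-1}Z_0W^{-1}$, which is self-adjoint. The operator $r_z(A+lK)-r_z(A+l\tilde K)$ has norm at most $2/y$. By the resolvent identity, its support has trace at most $\cN(Z,\frac1{2m})\lesssim y\nu(y)$. So it suffices to prove \eqref{res} with $\tilde K$ in place of $K$.

The operator $U=W^2(A-z)$ is unitary. For $0\le t\le m$ we have
\[
r_z(A+t\tilde K)=W(U+tZ_0)^{-1}W,\qquad\|(U+tZ_0)^{-1}\|_\infty\le2 .
\]
By H\"older's inequality, the $m$th derivative in $t$ has $L_1$ norm
\[
\lesssim y^{-1}\|Z_0\|_m^m\lesssim\int_0^1t^{m-1}\nu(ty)\,dt\lesssim\nu(y).
\]
An $m$th difference is an average of $m$th derivatives, so \eqref{res} follows.

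\textbf{Step 3.} Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
\tilde G(x+\ri y)=\chi(y/\delta)\sum_{l<m}G^{(l)}(x)\frac{(\ri y)^l}{l!}.
\]
Then $\bar\partial\tilde G$ is supported in a square of side $2\delta$, and $|\bar\partial\tilde G|\lesssim\delta^{-1}(|y|/\delta)^{m-1}$. The Cauchy--Pompeiu formula reads $G=\frac1\pi\iint\bar\partial\tilde G(z)\,r_z\,dx\,dy$. By \eqref{reg}, $(|y|/\delta)^{m-1}\nu(|y|)\lesssim\nu(\delta)$ for $0<|y|\le\delta$. Integrating \eqref{res} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coarea}]
Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{a\in\Z}\chi(t-a)=1$. Put
\[
F_{k,a}(t)=F_k(t)\chi(2^kt-a),\qquad I_{k,a}=2^{-k}[a-1,a+1],\qquad c_{k,a}=\max_{0\le l\le m}2^{-kl}\|F_{k,a}^{(l)}\|_\infty .
\]
The inequality $\sup_I|f|^p\lesssim|I|^{-1}\int_I(|f|^p+|I|^p|f'|^p)$ and Bernstein's inequality give $\sum_ac_{k,a}^p\lesssim2^k\|F_k\|_p^p$. With $w_k=2^{-k}\nu(2^{-k})$, it therefore suffices to prove
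\[
\|\nabla^m_KF(A)\|_p^p\lesssim\sum_{k,a}w_kc_{k,a}^p .
\]
Lemma \ref{bump} gives $\|\nabla_K^mF_{k,a}(A)\|_1\lesssim w_kc_{k,a}$, which settles the case $p=1$. For $p>1$ define
\[
c^*_{k,a}=\sup\big\{2^{(k'-k)/(2p)}c_{k',a'}:\ k'\ge k,\ I_{k',a'}\cap I_{k,a}\ne\emptyset\big\}\ge c_{k,a}.
\]
For $k\le k'$ we have $w_k\lesssim2^{k-k'}w_{k'}$ by \eqref{reg}, and $I_{k',a'}$ meets at most five of the $I_{k,a}$. Bounding the supremum by a sum, we obtain
\begin{equation}\label{star}
\sum_{k,a}w_k(c^*_{k,a})^p\lesssim\sum_{k,a}w_kc_{k,a}^p .
\end{equation}

For $\Lambda>0$ let $H_\Lambda$ be the sum of the $F_{k,a}$ with $c^*_{k,a}\le\Lambda$. Given $t\in\R$, consider the indices in this sum with $t\in I_{k,a}$, and let $k_0$ be the least $k$ among them. All of them satisfy $c_{k,a}\le2^{-(k-k_0)/(2p)}\Lambda$, and there are at most three for each $k$. Hence $\|H_\Lambda\|_\infty\lesssim\Lambda$, and so $\|\nabla_K^mH_\Lambda(A)\|_\infty\le C\Lambda$. It follows that
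\[
\cN\big(\nabla^m_KF(A),(C+1)\Lambda\big)\le\Lambda^{-1}\|\nabla_K^m(F-H_\Lambda)(A)\|_1\lesssim\Lambda^{-1}\sum_{c^*_{k,a}>\Lambda}w_kc_{k,a}.
\]
Multiplying by $\Lambda^{p-1}$ and integrating gives $\|\nabla^m_KF(A)\|_p^p\lesssim\sum w_kc_{k,a}(c^*_{k,a})^{p-1}$. Now apply \eqref{star}.
\end{proof}

\section{Proof of the main results: sufficiency}\label{s5}

Let $u\in\B(\rd)\cap\cM$ be self-adjoint. Since $\|F(u)\|_p\le\|F\|_{\Lip}\|u\|_p$, and all our classes of symbols embed in $\Lip$, only the differences in \eqref{diff} need to be estimated. Fix a direction $e$ as in Section \ref{s3} and a large integer $m$. For $n\ge1$ put
\[
h=2^{-n},\qquad v=S_nu,\qquad K=hv'.
\]
Then
\begin{equation}\label{split}
\Delta^m_{he}F(u)=\nabla^m_KF(v)+\cR_n(F),
\end{equation}
where $\cR_n(F)$ is the $m$th difference at $t=0$, with step $1$, of $t\mapsto F(u(th))-F(v+tK)$.

Write $E_x(t)=x(th)-x-thx'$. For an integer $J\le n$ and $w=S_Ju$, we have $u(th)-v-tK-E_w(t)=E_{v-w}(t)+(u-v)(th)$. By Taylor's formula and \eqref{Bern},
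\begin{equation}\label{taylor}
\|u(th)-v-tK-E_w(t)\|_p\lesssim\sum_{j>J}\min(1,4^{j-n})\|u_j\|_p,\qquad0\le t\le m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Choose $0<\gamma<1+\frac1p-s$, $1<p_0<p<p_1$ and $m\ge p_1+2$. The function $\Psi(t)=\min(t^{p_0},t^{p_1})$ dominates the number of integers $l$ with $1\le l<t$. Apply Theorem \ref{cross} at height $2^n\lambda$, with $\rho_j=c2^{(n-j)(1-\gamma)}\lambda$ and $c$ small. This gives \eqref{dens} for $A=v$, with
\[
\nu(\lambda)=\frac C\lambda\sum_{j=0}^n2^{j-n}\,\tau\Big(\Psi\Big(\frac{|u_j|}{c2^{(n-j)(1-\gamma)}\lambda}\Big)\Big).
\]
This function is finite because $\Psi(t)\le t^p$, and it satisfies \eqref{reg} with $\alpha=1+p_0$. Moreover,
\[
\sum_k2^{-k(p+1)}\nu(2^{-k})\lesssim\int_0^\infty\lambda^p\nu(\lambda)\,d\lambda\sim\sum_{j\le n}\big(2^{(j-n)(1+1/p-\gamma)}\|u_j\|_p\big)^p .
\]
Use Theorem \ref{coarea} for the first term in \eqref{split}. For the second, use \eqref{PS} and \eqref{taylor} with $J=-1$. We obtain
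\[
\|\Delta^m_{he}F(u)\|_p\lesssim\big(\|F\|_{\Lip}+\|F\|_{B^{1+1/p}_{p,\infty}}\big)\sum_{j\ge0}\min\big(1,2^{(j-n)(1+1/p-\gamma)}\big)\|u_j\|_p .
\]
Young's inequality for sequences gives the first assertion.

A smooth cutoff of $|t|$ lies in $\Lip\cap B^{1+1/p}_{p,\infty}$. By homogeneity, $\|\,|u|\,\|_{\B}\lesssim\|u\|_{\B}$ for bounded $u$. For general $u$, the operators $S_Nu$ are bounded by \eqref{Bern}, and $|S_Nu|\to|u|$ in $L_p$ by \eqref{PS}. Fatou's lemma concludes the proof.
\end{proof}

We now assume $s>1$ and put $s_*=s-1-\frac1p$. Fix $0<\gamma<s-1$, with $2\gamma<s_*$ if $s_*>0$. Take $m\ge2(s+\gamma)$, and also $m\ge(s+2\gamma)p+1$ if $p<\infty$. We use the frequency envelope
\[
\eps_j=\sum_{i\ge0}2^{-\gamma|i-j|}2^{is}\|u_i\|_p,\qquad\beta_j=2^{-js}\eps_j,\qquad j\in\Z .
\]
It satisfies $\|u_j\|_p\le\beta_j$, $\eps_i\le2^{\gamma|i-j|}\eps_j$ and $\|\eps\|_{\ell_q}\lesssim\|u\|_{\B}$. The next two lemmas assume that, for a fixed $0\le\eta\le\frac14$,
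\begin{equation}\label{H}
\|u_j\|_\infty\lesssim2^{-\eta j},\qquad j\ge0 .
\end{equation}
If $\|u\|_\infty\le1$, this holds with $\eta=0$. If $s>d_0/p$ and $\|u\|_{\B}\le1$, it holds with some $\eta>0$ by \eqref{Bern}.

\begin{lemma}\label{rem}
Let $k\ge0$, and let $J\le n$ be an integer with $J<0$ or $(1-\eta)J\le n-k$. If $0\le\vartheta\le2$ and $\vartheta<s-\gamma$, then
\[
\|\cR_n(F_k)\|_p\lesssim2^k\|F_k\|_\infty\,2^{\vartheta(J-n)}\beta_J .
\]
\end{lemma}

\begin{proof}
Put $G=F_k$, normalized so that $\|G\|_\infty=1$. Let $\sigma=2^k$, $\kappa=2^{J-n}$ and $w=S_Ju$. Since $s-\gamma>1$,
\begin{equation}\label{high}
\|h(v-w)'\|_p\lesssim\sum_{j>J}2^{j-n}\beta_j\lesssim\kappa\beta_J .
\end{equation}
Similarly, the right side of \eqref{taylor} is $\lesssim\kappa^\vartheta\beta_J$. By \eqref{moi}, it therefore suffices to bound by $\sigma\kappa^2\beta_J$ the $m$th difference of
\[
\Phi(t)=G(v+tK+E_w(t))-G(v+tK).
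\]
If $J<0$, then $\Phi=0$. So let $J\ge0$ and $\mu=2^{-\eta J}$. The hypothesis says that $\sigma\kappa\mu\le1$.

Let $1\le a\le m$ and $0\le b\le a$, and read $mp/0$ as $\infty$. Since $a-(s+\gamma)b/m-\eta\ge\frac14$, H\"older's inequality gives
\begin{equation}\label{GN}
h^a\|w^{(a)}\|_{mp/b}\lesssim\sum_{j=0}^J2^{(j-n)a}\beta_j^{b/m}2^{-\eta j(1-b/m)}\lesssim\kappa^a\beta_J^{b/m}\mu^{1-b/m}.
\end{equation}
Set $X_r(t)=v+thw'+rE_w(t)$ for $0\le r\le1$. For $0\le t\le m$, \eqref{GN} implies
\begin{align*}
\|E_w^{(b)}(t)\|_{mp/b}&\lesssim\kappa^2\beta_J^{b/m}\mu^{1-b/m},&&0\le b\le m,\\
\|X_r^{(b)}(t)\|_{mp/b}&\lesssim\kappa\,\beta_J^{b/m}\mu^{1-b/m},&&1\le b\le m .
\end{align*}
Consider
\[
\Theta(t)=G(X_1(t))-G(X_0(t))=\int_0^1DG(X_r(t))[E_w(t)]\,dr .
\]
With $Y=th(v-w)'$, we have
\[
\Phi(t)-\Theta(t)=\int_0^1\!\!\int_0^1D^2G(X_r(t)+r'Y)[E_w(t),Y]\,dr\,dr' .
\]
By \eqref{moi} and \eqref{high}, its $L_p$ norm is $\lesssim\sigma^2\kappa^3\mu\beta_J\le\sigma\kappa^2\beta_J$. Finally, $\Theta^{(m)}$ is a finite linear combination of terms
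\[
\int_0^1D^{\ell+1}G(X_r)\big[E_w^{(b_0)},X_r^{(b_1)},\dots,X_r^{(b_\ell)}\big]\,dr,
\]
where $\ell,b_0\ge0$, $b_1,\dots,b_\ell\ge1$ and $\sum b_i=m$. By \eqref{moi}, each has $L_p$ norm $\lesssim\sigma\kappa^2\beta_J(\sigma\kappa\mu)^\ell\le\sigma\kappa^2\beta_J$.
\end{proof}

For $i\ge0$ put $J(i)=\lfloor i/(1-\eta)\rfloor$ and $\tilde\eps_i=2^{-\gamma\eta i}\eps_i$. For $i<0$ put $J(i)=i$ and $\tilde\eps_i=\eps_i$. Since $J(i)-i\ge\max(0,\eta i-1)$, we have, when $s_*>0$,
\begin{equation}\label{gain}
2^{-(J(i)-i)s_*}\eps_{J(i)}\le2^{-\gamma(J(i)-i)}\eps_i\lesssim\tilde\eps_i .
\end{equation}

\begin{lemma}\label{main}
Let $p<\infty$, $s_*>0$, $F\in B^s_{p,\infty}(\R)$ and $a_k=2^{ks}\|F_k\|_p$. Then
\[
2^{ns}\|\nabla^m_KF(v)\|_p\lesssim\Sigma_n:=\Big(\sum_{k\ge0}a_k^p\,\tilde\eps_{n-k}^{\,p}\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Fix $i\in\Z$ and let $J=J(i)$. For $0\le j\le J$ take $\rho_j=C2^{-\eta j}\ge\|u_j\|_\infty$. For $j>J$ take $\rho_j=2^{i-j-\gamma(j-J)}$. Then $\sum_{j\ge0}2^j\rho_j\lesssim2^i$, so Theorem \ref{cross} applies at height $C_12^i$ for a constant $C_1$. The terms with $j\le J$ vanish. For the others, $\sum_l\cN(u_j,l\rho_j)\le(\beta_j/\rho_j)^p$. Using $2\gamma<s_*$ and \eqref{gain}, we get for $P=\chi_I(v)$
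\begin{align*}
\cN(Pv'P,C_12^i)&\lesssim|I|\,2^{-i(p+1)}\sum_{j>J}\big(2^{-js_*+\gamma(j-J)}\eps_j\big)^p\\
&\lesssim|I|\,2^{-i(p+1)}\big(2^{-Js_*}\eps_J\big)^p\lesssim|I|\,(2^{-is}\tilde\eps_i)^p .
\end{align*}
Thus \eqref{dens} holds for $A=v$, with
\[
\nu(\lambda)=C(2^{-is}\tilde\eps_i)^p\qquad\text{for }C_12^{i-n}\le\lambda<C_12^{i+1-n}.
\]
Since $2^{-2\gamma}\tilde\eps_i\le\tilde\eps_{i+1}\le2^\gamma\tilde\eps_i$, condition \eqref{reg} holds with $\alpha=(s-\gamma)p>p+1\ge2$. For the same reason $\nu(2^{-k})\sim(2^{-(n-k)s}\tilde\eps_{n-k})^p$. Now apply Theorem \ref{coarea}.
\end{proof}

\begin{proof}[Proof of \eqref{Aest} and \eqref{Best}]
For $M\ge1$ and $1\le r\le\infty$ we have $\|F(M\cdot)\|_{B^s_{p,r}}\lesssim M^{s-1/p}\|F\|_{B^s_{p,r}}$. Replacing $(F,u)$ by $(F(M\cdot),u/M)$, we may assume $\|u\|_\infty\le1$ for \eqref{Aest}, and $\|u\|_{\B}\le1$ for \eqref{Best}. So \eqref{H} holds, with $\eta>0$ in the second case. Let $a_k=2^{ks}\|F_k\|_p$, so that $\|F_k\|_\infty\lesssim2^{-k(s-1/p)}a_k$. We estimate the $\ell_q$ norms in $n$ of the two terms in \eqref{split}.

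\textbf{The remainder.} If $p>1$, choose $\vartheta\in(1+\frac1p,2]$ with $\vartheta<s-\gamma$. Lemma \ref{rem} with $J=n-k$ gives
\[
2^{ns}\|\cR_n(F)\|_p\lesssim\sum_{k\ge0}2^{-k(\vartheta-1-1/p)}a_k\eps_{n-k}.
\]
This has $\ell_q$ norm $\lesssim\|a\|_{\ell_\infty}\|\eps\|_{\ell_q}$. If $p=1$, take $\vartheta=2$ and $J=\min(n,J(n-k))$. By \eqref{gain},
\[
2^{ns}\|\cR_n(F_k)\|_1\lesssim a_k2^{(n-k-J)s_*}\eps_J\lesssim a_k\big(\tilde\eps_{n-k}+2^{-ks_*}\eps_n\big).
\]
Hence $2^{ns}\|\cR_n(F)\|_1\lesssim\Sigma_n+\|a\|_{\ell_\infty}\eps_n$.

\textbf{The main term for $p<\infty$.} By Lemma \ref{main} it remains to bound $\|\Sigma\|_{\ell_q}$. Let $r=\min(p,q)$. Use Young's inequality in $\ell_{q/p}$ if $q\ge p$, and the inclusion $\ell_q\subset\ell_p$ if $q<p$. In both cases,
\[
\|\Sigma\|_{\ell_q}\le\|a\|_{\ell_r}\|\tilde\eps\|_{\ell_q}\qquad\text{and}\qquad\|\Sigma\|_{\ell_q}\le\|a\|_{\ell_q}\|\tilde\eps\|_{\ell_r}.
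\]
The first inequality gives \eqref{Aest}. Since $\eps_i=2^{\gamma i}\eps_0$ for $i<0$, we have $\tilde\eps_i\le2^{-\gamma\eta|i|}\|\eps\|_{\ell_\infty}$ for all $i$. When $\eta>0$, the second inequality therefore gives \eqref{Best}.

\textbf{The main term for $p=\infty$.} Let $b=\|u\|_{B^s_{\infty,q}}$. Then $\|v'\|_\infty\lesssim\sum_j2^j\min(1,2^{-js}b)\lesssim b^{1/s}$. By \eqref{moi},
\[
2^{ns}\|\nabla^m_KF(v)\|_\infty\lesssim\sum_{k\ge0}a_k\,2^{(n-k)s}\min\big(1,2^{k-n}b^{1/s}\big)^m .
\]
This is the convolution of $a$ with a sequence of $\ell_1(\Z)$ norm $\lesssim b$. Both estimates follow.
\end{proof}

After cutting off $F$, these estimates give every sufficiency statement in Theorems \ref{A} and \ref{Bthm}.

\begin{proof}[Proof of Theorem \ref{C}(ii)]
We may assume $F\in B^r_{\infty,1}(\R)$. First let $s=r$. By scaling, assume $\|u\|_\infty\le1$ and take $\eta=0$. Let $J=n-k$ and $w=S_Ju$. Comparing $\nabla^m_K$ with $\nabla^m_{hw'}$ and using \eqref{moi}, \eqref{high} and \eqref{GN}, we find
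\[
\|\nabla^m_KF_k(v)\|_p\lesssim\|F_k\|_\infty\big(2^k\|h(v-w)'\|_p+2^{km}\|hw'\|_{mp}^m\big)\lesssim\|F_k\|_\infty\beta_{n-k}.
\]
Lemma \ref{rem} with $\vartheta=1$ gives the same bound for $\cR_n(F_k)$. Thus
\[
2^{ns}\|\Delta^m_{he}F(u)\|_p\lesssim\sum_{k\ge0}2^{ks}\|F_k\|_\infty\,\eps_{n-k},
\]
and Young's inequality proves tameness.

Now let $0<s<r$ and $\|u\|_\infty\le M$. By \eqref{moi}, $T_F$ is Lipschitz on $L_p$. The $S_nu$ are uniformly bounded in $\cM$, so tameness on $B^r_{p,1}(\rd)$ gives
\[
\|\triangle_nF(u)\|_p\lesssim_{F,M}\|u-S_nu\|_p+2^{-nr}\|S_nu\|_{B^r_{p,1}}\lesssim\sum_{j\ge0}\min(1,2^{(j-n)r})\|u_j\|_p .
\]
Young's inequality again concludes the proof.
\end{proof}

\section{Proof of the main results: necessity}\label{s6}

We transfer the tame estimate to a finite union of circles by a F{\o}lner-type argument. Given $\omega_1,\dots,\omega_N>0$, let $\Omega=\{1,\dots,N\}\times\T$, where the $i$th circle has measure $\omega_i\,dt/2\pi$. Let $h\in\R^d$ act on $g=(g_i)\in C(\Omega)$ by $T_hg=g(\cdot+h_1)$. This defines $\triangle_j$ and $\B(\Omega)$ as in Section \ref{s2}.

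\begin{lemma}\label{transfer}
Let $T_F$ be tame on $\B(\rd)$. If $p=\infty$, assume $N=1$. For each $M>0$ there is $C$, independent of $N$ and the $\omega_i$, such that
\[
\|F\circ g\|_{\B(\Omega)}\le C\|g\|_{\B(\Omega)}
\]
for all real trigonometric polynomials $g$ on $\Omega$ with $|g|\le M$.
\end{lemma}

\begin{proof}
The unitary $U=\lambda_\theta(1,0,\dots,0)$ satisfies $T_hU=e^{\ri h_1}U$, so its spectrum is $\T$. If $p=\infty$, take $u=g(U)$. Now let $p<\infty$.

By \eqref{SvN}, $\cM$ is a tensor product of $d_0+d_1$ algebras, each equal to $L_\infty(\R)$ or $\mathcal B(L_2(\R))$. In such an algebra let $P_r$ be $\chi_{[0,r)}$ or the projection onto the Hermite functions of index less than $r$. Its trace is $r+O(1)$. For fixed $h$ and $r\to\infty$ we have $\|T_hP_r-P_r\|_1=O(\sqrt r)$. In the second case, this is because the commutators of $P_r$ with position and momentum have rank two and norm $O(\sqrt r)$. Put $r_0=0$, $r_i=\omega_1+\dots+\omega_i$ and
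\[
E_i=(P_{r_iL}-P_{r_{i-1}L})\otimes P_L\otimes\dots\otimes P_L,\qquad E=\sum_{i=1}^NE_i,\qquad V=c_\theta L^{d_0+d_1}.
\]
We let $L\to\infty$, and write $x\approx y$ if $x,y$ stay bounded in $\cM$ and $\|x-y\|_1=o(V)$. In that case also $\|x-y\|_p^p=o(V)$. The projections $E_i$ are mutually orthogonal, $\tau(E_i)/V\to\omega_i$, and $T_hE_i\approx E_i$. In particular $UE_i\approx E_iU$.

Define $\pi(f)=\sum_iE_if_i(U)E_i$ for $f\in C(\Omega)$. Then $\|\pi(f)\|_\infty\le\|f\|_\infty$ and $\|\pi(f)\|_1\le\tau(E)\|f\|_\infty$. For $f,\tilde f\in C(\Omega)$ we have
\[
\pi(f)\pi(\tilde f)\approx\pi(f\tilde f),\qquad T_h\pi(f)\approx\pi(T_hf),\qquad V^{-1}\tau(\pi(f))\to\int_\Omega f .
\]
It suffices to check these on monomials. The first two are then immediate, and the third follows from
\[
\tau(E_iU^k)=\tau(T_h(E_iU^k))=e^{\ri kh_1}\tau(E_iU^k)+o(V).
\]
By dominated convergence, $\triangle_j\pi(f)\approx\pi(\triangle_jf)$. By polynomial approximation of $|t|^p$, $V^{-1/p}\|\pi(f)\|_p\to\|f\|_p$ for real $f$.

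Choose $n$ with $2^n\ge\deg g$ and put $u=S_n\pi(g)$. Then $u=u^*$, $\|u\|_\infty\le\|\check\phi\|_1M$ and $u\approx\pi(g)$. Since $\triangle_ju=0$ for $j>n+1$, we get $V^{-1/p}\|u\|_{\B}\to\|g\|_{\B(\Omega)}$. For a real polynomial $G$ with $G(0)=0$, we have $E\,\triangle_jG(u)\,E\approx\pi(\triangle_j(G\circ g))$ and
\[
\|E\,\triangle_j(F-G)(u)\,E\|_p\lesssim\tau(E)^{1/p}\sup_{|t|\le\|\check\phi\|_1M}|F(t)-G(t)| .
\]
Approximating $F$ by $G$ yields $\liminf V^{-1/p}\|\triangle_jF(u)\|_p\ge\|\triangle_j(F\circ g)\|_p$ for each $j$. Apply the tame estimate to $u$ and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii) and of necessity in Theorem \ref{A}]
Fix $M>0$. First take $N=1$, $\omega_1=1$ and $g(t)=a+b\cos(2^jt)$, with $|a|+|b|\le M$. The Fourier coefficient of $F\circ g$ at $2^j$ is bounded in modulus by $\|\triangle_j(F\circ g)\|_p\le C(2^{-js}|a|+|b|)$. Letting $j\to\infty$ gives
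\[
\Big|\frac1{2\pi}\int_0^{2\pi}F(a+b\cos t)\cos t\,dt\Big|\le C|b| .
\]
Mollify in $a$, divide by $b$ and let $b\to0$. On compact subintervals of $(-M,M)$, the mollifications of $F$ have derivative bounded by $2C$. So $F$ is locally Lipschitz.

Let $f(t)=F(M\cos t)$. Taking $g=M\cos t$ shows that $f\in\B(\T)$. Suppose that $q>p$. Let $N$ be even, $\omega_i=2^{-isp}$ and $g_i(t)=M\cos(2^it)$. Since $\triangle_jg_i=\delta_{ij}g_i$, we have $\|g\|_{\B(\Omega)}\le MN^{1/q}$. For $j>i$ we have $\triangle_j(F\circ g_i)=(\triangle_{j-i}f)(2^i\cdot)$. Hence, for $N/2<j\le N$,
\[
2^{jsp}\|\triangle_j(F\circ g)\|_{L_p(\Omega)}^p\ge\sum_{k=1}^{N/2}2^{ksp}\|\triangle_kf\|_{L_p(\T)}^p .
\]
By Lemma \ref{transfer} the right side is bounded independently of $N$, so $f\in B^s_{p,p}(\T)$.

In all cases $f\in B^s_{p,\min(p,q)}(\T)$. Local Besov regularity is preserved by the diffeomorphism $M\cos:(0,\pi)\to(-M,M)$. Since $M$ is arbitrary, $F\inloc B^s_{p,\min(p,q)}(\R)$.
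\end{proof}

It remains to prove necessity in Theorem \ref{Bthm}, which reduces to the commutative case. Necessary conditions in that case are studied in \cite{BS,BMS20}. We include the argument for completeness and claim no novelty for it.

\begin{proof}[Proof of necessity in Theorem \ref{Bthm}(ii)]
Let $\Pi$ be the rank-one projection onto the Gaussian in $L_2(\R^{d_1})$, with $\Pi=1$ if $d_1=0$. Its orbit under translations is smooth in trace norm. Applying \eqref{diff} in a basis adapted to $\ker\theta$ gives
\[
\|g\otimes\Pi\|_{\B(\rd)}\sim_\theta\|g\|_{\B(\R^{d_0})}.
\]
Since $F(g\otimes\Pi)=(F\circ g)\otimes\Pi$, the operator $T_F$ is bounded on $\B(\R^{d_0})\cap L_\infty$. Take a real $g\in C_c^\infty(\R^{d_0})$ with $g(x)=x_1$ on an arbitrarily large cube, and put $f=F\circ g$. Then $f\in\B(\R^{d_0})$, so $F\inloc\B(\R)$.

Now let $q>p$ and $s<d_0/p$. For large even $N$, let $g_N$ be the sum over $N\le i\le2N$ of $\lfloor N^{-p/q}2^{i(d_0-sp)}\rfloor$ translates of $g(2^i\cdot)$, with all supports at mutual distance greater than $2m$. For a unit vector $e$ and $k\in\Z$, put $D_k(g)=2^{ksp}\|\Delta^m_{2^{-k}e}g\|_p^p$. By disjointness and scaling,
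\[
D_n(g_N)\sim N^{-p/q}\sum_{i=N}^{2N}D_{n-i}(g),\qquad D_n(F\circ g_N)\sim N^{-p/q}\sum_{i=N}^{2N}D_{n-i}(f),\qquad n\ge1 .
\]
Since $(D_k(g))\in\ell_1(\Z)$, Young's inequality in $\ell_{q/p}$ shows that $(g_N)$ is bounded in $\B\cap L_\infty$. Hence $(F\circ g_N)$ is bounded in $\B$. Keeping only the indices $3N/2<n\le2N$ gives $\sum_{k=0}^{N/2}D_k(f)\lesssim1$, uniformly in $N$. Therefore $f\in B^s_{p,p}(\R^{d_0})$, and $F\inloc B^s_{p,p}(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. B. Aleksandrov and V. V. Peller, \emph{Functions of operators under perturbations of class $S_p$}, J. Funct. Anal. 258 (2010), 3675--3724.

\bibitem{ACDS} N. Azamov, A. Carey, P. Dodds and F. Sukochev, \emph{Operator integrals, spectral shift, and spectral flow}, Canad. J. Math. 61 (2009), 241--263.

\bibitem{B93} G. Bourdaud, \emph{Fonctions qui op\`erent sur les espaces de Besov et de Triebel}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 413--422.

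\bibitem{B06} G. Bourdaud, \emph{Une propri\'et\'e de composition dans l'espace $H^s$ (II)}, C. R. Math. Acad. Sci. Paris 342 (2006), 243--246.

\bibitem{BLS} G. Bourdaud, M. Lanza de Cristoforis and W. Sickel, \emph{Superposition operators and functions of bounded $p$-variation}, Rev. Mat. Iberoam. 22 (2006), 455--487.

\bibitem{BM} G. Bourdaud and Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. 97 (1991), 351--360.

\bibitem{BMS06} G. Bourdaud, M. Moussai and W. Sickel, \emph{An optimal symbolic calculus on Besov algebras}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 949--956.

\bibitem{BMS10} G. Bourdaud, M. Moussai and W. Sickel, \emph{Composition operators on Lizorkin--Triebel spaces}, J. Funct. Anal. 259 (2010), 1098--1128.

\bibitem{BMS14} G. Bourdaud, M. Moussai and W. Sickel, \emph{Composition operators acting on Besov spaces on the real line}, Ann. Mat. Pura Appl. 193 (2014), 1519--1554.

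\bibitem{BMS20} G. Bourdaud, M. Moussai and W. Sickel, \emph{A necessary condition for composition in Besov spaces}, Complex Var. Elliptic Equ. 65 (2020).

\bibitem{BS} G. Bourdaud and W. Sickel, \emph{Composition operators on function spaces with fractional order of smoothness}, RIMS K\^oky\^uroku Bessatsu B26 (2011), 93--132.

\bibitem{CH} D. Chen and G. Hong, \emph{The nonlinear estimates on quantum Besov spaces}, arXiv:2601.11934.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{K00} D. Kateb, \emph{Fonctions qui op\`erent sur les espaces de Besov}, Proc. Amer. Math. Soc. 128 (2000), 735--743.

\bibitem{Mc} E. McDonald, \emph{Nonlinear partial differential equations on noncommutative Euclidean spaces}, J. Evol. Equ. 24 (2024).

\bibitem{MSX} E. McDonald, F. Sukochev and X. Xiong, \emph{Quantum differentiability on noncommutative Euclidean spaces}, Comm. Math. Phys. 379 (2020), 491--542.

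\bibitem{M12} M. Moussai, \emph{Composition operators on Besov algebras}, Rev. Mat. Iberoam. 28 (2012), 239--272.

\bibitem{M18} M. Moussai, \emph{Composition operators on Besov spaces in the limiting case $s=1+1/p$}, Studia Math. 241 (2018), 1--15.

\bibitem{Pe} V. V. Peller, \emph{Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. 233 (2006), 515--544.

\bibitem{PS} D. Potapov and F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. 207 (2011), 375--389.

\bibitem{R86} T. Runst, \emph{Mapping properties of non-linear operators in spaces of Triebel--Lizorkin and Besov type}, Anal. Math. 12 (1986), 313--346.

\end{thebibliography}

\end{document}
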